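# The full set of Bertsch parameters and the non-universality of the Unitary Fermi Gas with local forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all values that the Bertsch parameter $\xi$ can take when the unitary limit is approached with finite-range two-body forces, the range going to zero before the particle number goes to infinity. They form the half-line $\xi\le\xi_*$, where $\xi_*$ (numerically about $0.37$) belongs to the Bethe–Peierls contact gas. No such force, local or not, exceeds $\xi_*$. Every lower value is the true ground-state value for a sequence of bounded, local, central singlet and triplet potentials with infinite scattering length, vanishing effective range and no two-body bound state. This disproves the conjecture that locality implies universality. Scale invariance does not imply it either: for each $m=1,2,\dots$ there is a local solution with $\xi^{-3/2}=\xi_*^{-3/2}+486\,m$ at all densities.

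---

The question that G. F. Bertsch raised in 1999 (see [1]) may be phrased as follows.

*Spin-1/2 fermions interact with infinite scattering length and without a two-body bound state. The range of the force is shrunk to zero at fixed particle number, and only afterwards is the particle number made infinite. What is the ground state?*

We set $\hbar^2/2M=1$, so that the relative motion of a pair is governed by $-2\Delta+V$. In the unitary limit the phase shifts obey

$$\delta_0(k)\to\pi/2,\qquad \delta_l(k)\to0\quad(l\ge1).\tag{1}$$

For $N$ particles in a cube $\Lambda$ of side $L$, with $k_F=(3\pi^2N/L^3)^{1/3}$, the Bertsch parameter is defined by

$$E/N\to\xi\,\tfrac35k_F^2 .\tag{2}$$

Cold atoms give $\xi\approx0.376$ [2], and lattice simulations give $0.372(5)$ [3].

Phase shifts alone do not fix the energy of matter at finite range [4], a point also made for separable forces at unitarity [5]. Ruiz Arriola, Szpigel and Timóteo [6] argued that this ambiguity survives in Bertsch's problem. With nonlocal interactions cut off at $k_F$ they obtained $-1/3\le\xi\le0.56$, and they conjectured that locality selects the observed value. Their forces, however, do not have finite range, and their argument for exactness overlooks moving pairs. Take momenta $\mathbf P\pm\mathbf p$ with $P=0.8k_F$ and $p=0.1k_F$. Their separable potential scatters this pair to $\mathbf P\pm\mathbf p'$ with $\mathbf p'\perp\mathbf P$ and $p'=0.9k_F$, which lies outside the Fermi sea. The sea is therefore not an eigenstate, and their values are established only as Hartree–Fock upper bounds.

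Other known failures of universality are the collapse of purely attractive potentials at large $N$ [1,7] and few-body resonances at unequal masses [8–10]. The closest to our work is that of Nishida, Son and Tan [10]. Assuming that larger clusters show no Efimov effect, they argued that at mass ratio $8.62$ resonant trimers form an ideal gas in equilibrium with the atoms, so that $\xi^{-3/2}$ shifts by a constant. On the rigorous side, Goto [11] recently proved that the equal-mass contact model is stable and has a thermodynamic limit. This leaves open which limits finite-range forces can have.

In this letter we find all their Bertsch parameters. We realize the trimer-gas mechanism at equal masses, with local two-body forces and with control over every particle number. We first state the problem precisely.

Let $P^s$ and $P^t$ project on the singlet and triplet states of a pair. We call a sequence $V_n=V_n^sP^s+V_n^tP^t$ *admissible* if the following conditions hold.

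- $V^s_n$ and $V^t_n$ are bounded self-adjoint operators in the relative coordinate, local or not, invariant under rotations and parity. They act inside a ball $r<R_n$, with $R_n\to0$.
- There is no two-body bound state.
- The singlet channel has a radial zero-energy solution $f_n$ equal to $1/r$ for $r\ge R_n$, so the scattering length is infinite.
- The effective range $r_n=2\int_0^{R_n}(1-r^2|f_n|^2)\,dr$ tends to zero.

Let $E_n(N,L)$ be the ground-state energy, over all spin states, of $H_n=-\sum_i\Delta_i+\sum_{i<j}V_{n,ij}$ with Dirichlet walls. Bertsch's prescription is to take $n\to\infty$ and then $N\to\infty$ in Eq. (2).

The contact gas is defined on the space $\mathcal D$ of antisymmetric spinor functions $\Psi$, compactly supported in $\Lambda^N$ and smooth off the planes $r_{ij}=0$, that have two properties for some $b>0$. First, $\Psi=0$ wherever two different pairs both have separation below $b$. Second,

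$$\Psi=A_{ij}(Y)/r_{ij}\qquad\text{for } r_{ij}<b .\tag{3}$$

Here $A_{ij}$ is smooth, and $Y$ collects the centre of mass of the pair and the other positions. Antisymmetry makes $A_{ij}$ a singlet. With the Laplacian taken off the planes, put

$$Q(\Psi)=\int\Psi^\dagger(-\Delta\Psi),\qquad E_*(N,L)=\inf_{\Psi\in\mathcal D}\frac{Q(\Psi)}{\|\Psi\|^2}=\frac{E_*(N,1)}{L^2}.\tag{4}$$

We check at the end that this is the usual contact model, and that its Bertsch parameter $\xi_*$ satisfies $1/8<\xi_*\le1$. Our results follow from two statements.

*Every admissible sequence satisfies, for all $N$ and $L$,*

$$\limsup_{n\to\infty}E_n(N,L)\le E_*(N,L).\tag{5}$$

*Given $m\ge0$ and real numbers $e_1,\dots,e_m$, there is an admissible sequence of local potentials, obeying Eq. (1), such that for all $N$ and $L$*

$$\lim_{n\to\infty}E_n(N,L)=\min_{N_0+3\sum_aN_a=N}\Big\{E_*(N_0,L)+\sum_{a=1}^m\big[N_ae_a+\tfrac13T(N_a,L)\big]\Big\}.\tag{6}$$

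*Here $T(N_a,L)$ is the ground-state energy in $\Lambda$ of $N_a$ free fermions with twelve internal states.*

We begin with Eq. (5). Take $\Psi\in\mathcal D$ and $R_n<b$. Define $\Psi_n$ by replacing $1/r_{ij}$ in Eq. (3) with $f_n(r_{ij})$. On the support of $\Psi$ at most one pair is within range, and it is a singlet. Write $\Delta=2\Delta_r+\Delta_Y$. Then $H_n\Psi_n=-f_n\Delta_YA_{ij}$ for $r_{ij}<R_n$, while nothing changes elsewhere. Since $\int(|f_n|^2-r^{-2})\,d^3r=-2\pi r_n$, we obtain exactly

$$\frac{\langle\Psi_n,H_n\Psi_n\rangle}{\|\Psi_n\|^2}=\frac{Q(\Psi)-2\pi r_n\sum_{i<j}\langle A_{ij},-\Delta_YA_{ij}\rangle}{\|\Psi\|^2-2\pi r_n\sum_{i<j}\|A_{ij}\|^2}.\tag{7}$$

This is a variational form of the effective-range correction of Werner and Castin [12]. Letting $n\to\infty$ and minimizing over $\Psi$ proves Eq. (5).

To prove Eq. (6) we first allow infinite walls, which will be made finite afterwards. The singlet potential is

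$$V^s(r)=\begin{cases}\infty,& r<\epsilon,\\ -\pi^2/2\epsilon^2,&\epsilon\le r<2\epsilon,\\ 0,& r\ge2\epsilon.\end{cases}\tag{8}$$

Its zero-energy solution is $u_\epsilon(r)/r$. The function $u_\epsilon$ vanishes in the core, equals $\sin[\pi(r-\epsilon)/2\epsilon]$ in the well, and equals $1$ beyond it.

The triplet potential is a hard core of radius $R>8\epsilon$ pierced by thin windows. With $d=\epsilon/3$,

$$V^t(r)=\begin{cases}\sigma^{-2}\big[(r-d)^2/\sigma^2-D\big],&|r-d|\le K\sigma,\\ W_a,&|r-s_ad|\le K\sigma,\quad a=1,\dots,m,\\ \infty,&\text{elsewhere in } r<R,\\ 0,& r\ge R.\end{cases}\tag{9}$$

We take $D=1.372$ and distinct numbers $s_a\in(1.98,2)$. Next we will fix a large $K$ and then a small ratio $\sigma/d$, for which the windows are disjoint and lie in $r<\epsilon$. The heights $W_a$ are tuned last. Wave functions belong to $H^1_0(\Lambda^N)$, and the singlet or triplet component of each pair vanishes wherever its potential is infinite.

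These constraints divide the many-body problem into sectors. Where $\Psi\neq0$, a pair with $r_{ij}<R$ is of one of two kinds. It may lie in a window and be a pure triplet, and then we call it *bonded*. Otherwise $r_{ij}\ge\epsilon$ and it is a pure singlet. Now

$$P^s_{ij}P^s_{ik}P^s_{ij}=\tfrac14P^s_{ij},\tag{10}$$

so a member of a pure singlet cannot form a pure singlet or a pure triplet with a third particle. The members of such a singlet are therefore at distance at least $R$ from all other particles. Also, two particles bonded to a common one are closer than $R$, and so they are bonded to each other.

The particles thus split into unbonded *atoms* and *molecules*. In a molecule all pairs are bonded and the spin state is fully symmetric. A molecule stays at distance at least $R$ from everything else and has no other interaction with it. Since $\Psi$ vanishes between the windows, the energy is a direct sum over assignments of pairs to windows.

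Consider first atoms alone, and call their ground-state energy $\tilde E_{\epsilon,R}(N,L)$. We claim that, at fixed $R$,

$$\liminf_{\epsilon\to0}\tilde E_{\epsilon,R}(N,L)\ge E_*(N,L).\tag{11}$$

Choose a smooth $h(r)\ge1$ equal to $R/r$ for $r\le R/4$ and to $1$ for $r\ge R/2$. Then $U=-2\Delta h/h$, taken for $r>0$, is bounded. Put

$$F=\prod_{i<j}h(r_{ij}),\qquad F_\epsilon=F\prod_{i<j}u_\epsilon(r_{ij}),\qquad \mathcal U=\sum_{i<j}U(r_{ij}).$$

By Eq. (10), no particle has two others within distance $R$. The nonconstant factors of $F_\epsilon$ therefore involve disjoint pairs, and $(-\Delta+\sum V^s_{ij})F_\epsilon=\mathcal UF_\epsilon$ outside the cores. Writing the normalized ground state as $F_\epsilon\Phi_\epsilon$ gives

$$\tilde E_{\epsilon,R}=\int F_\epsilon^2\big(|\nabla\Phi_\epsilon|^2+\mathcal U|\Phi_\epsilon|^2\big).\tag{12}$$

This is bounded below uniformly in $\epsilon$, and we may assume that it is bounded above along the sequence considered. Off the contact planes, a subsequence of $\Phi_\epsilon$ then converges to some $\Phi$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.

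No probability is lost at the planes. Fix $Y$ and the direction of $\mathbf r_{ij}$. Since $u_\epsilon$ is nondecreasing, the one-dimensional Sobolev inequality gives, for $r<R/8$,

$$u_\epsilon(r)^2|\Phi_\epsilon(r)|^2\le C_R\int_r^{R/4}u_\epsilon^2\big(|\partial_r\Phi_\epsilon|^2+|\Phi_\epsilon|^2\big)\,dr'.$$

In this region $r^2h^2=R^2$, and on the support of $\Phi_\epsilon$ the factors of $F_\epsilon$ belonging to other pairs do not depend on $\mathbf r_{ij}$. Integration shows that the probability of $r_{ij}<b$ is at most $Cb$, uniformly in $\epsilon$. Hence $\|F\Phi\|=1$. By lower semicontinuity, $\int F^2(|\nabla\Phi|^2+\mathcal U|\Phi|^2)$ is at most the left side of Eq. (11).

It remains to approximate $F\Phi$ by elements of $\mathcal D$. Since $F\ge1$ and the planes have codimension three, $\Phi\in H^1(\mathbb R^{3N})$. Each of the following steps preserves antisymmetry and changes $\Phi$ arbitrarily little in the norm $\int F^2(|\nabla\Phi|^2+|\Phi|^2)$.

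1. Truncate $|\Phi|$, so that $\Phi$ is bounded.
2. For every two disjoint pairs, multiply by a cutoff that rises logarithmically from $0$ to $1$ as $(r_{ij}^2+r_{kl}^2)^{1/2}$ goes from $b^2$ to $b$. The radial part of the weighted measure is $dr_{ij}\,dr_{kl}$, so the gradient cost is $O(1/|\ln b|)$.
3. Mollify. At most one pair now collides at any point of the support, so $F^2$ is locally comparable to $1$ or to $r_{ij}^{-2}$. These are Muckenhoupt $A_2$ weights, for which mollification converges in weighted $L^2$ [13].
4. Near each plane, add $\theta(r/b')[\Phi(0,Y)-\Phi(\mathbf r,Y)]$, where $\theta$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. This term has bounded gradient and is supported on a set of weighted measure $O(b')$.

Now $F\Phi$ belongs to $\mathcal D$ for a slightly larger cube. Integration by parts gives $Q(F\Phi)=\int F^2(|\nabla\Phi|^2+\mathcal U|\Phi|^2)$, with no boundary term because $\partial_r\Phi=0$ near the planes. The scaling in Eq. (4) removes the enlargement of the cube, and Eq. (11) follows.

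Conversely, the trial state of Eq. (7), with $f_n$ replaced by $u_\epsilon/r$, respects the walls when $R<b$. Thus $\tilde E_{\epsilon,R}\to E_*$ when $\epsilon\to0$ and then $R\to0$.

We turn to the molecules, using units with $d=1$. Call a bond *short* or *long* according to whether its length is near $1$ or near some $s_a$. Suppose that $AB$ and $BC$ are short while $AC$ is long. Then the molecule has no fourth member $X$. To see this, let $O$ be the midpoint of $AC$, so that

$$XA^2+XC^2=2XO^2+\tfrac12AC^2 .$$

In the limit $\sigma\to0$ we have $BO<0.142$. The left side lies in $\{2\}\cup(4.9,5)\cup(7.8,8)$. The right side lies in $(3.4,4.7)$ if $XB$ is short, and exceeds $8.7$ if $XB$ is long. This contradiction persists for small $\sigma$.

Every molecule is therefore of one of two kinds. It may be a *bent trimer*, with two short bonds and one long bond of some type $a$. Otherwise its short bonds divide it into disjoint groups of mutually equidistant particles, up to $O(\sigma)$. These groups are single particles, dimers, triangles and tetrahedra.

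For a bent trimer or one of these groups, the bond lengths $q_\nu$ are shape coordinates. If statistics are ignored, the lowest state is rotation invariant. On rotation-invariant functions the energy is

$$\int j(q)\Big[\sum_{\nu\nu'}G_{\nu\nu'}(q)\,\partial_\nu\phi\,\partial_{\nu'}\phi+\sum_\nu V^t(q_\nu)\phi^2\Big]dq ,$$

with $j$ smooth and positive. The matrix $G_{\nu\nu'}=\nabla q_\nu\cdot\nabla q_{\nu'}$ is positive definite. It equals $2$ on the diagonal, the cosine of the enclosed angle for two bonds sharing a particle, and $0$ otherwise.

Put $q=q_0+\sigma t$ and omit the constant $W_a$ for the moment. Freezing $j$ and $G$ at $q_0$ makes a relative error $O(\sigma)$. So $\sigma^2$ times each eigenvalue converges to the corresponding Dirichlet eigenvalue of

$$-\sum_{\nu\nu'}G_{\nu\nu'}(q_0)\,\partial_\nu\partial_{\nu'}+\sum_{\nu\ \rm short}(t_\nu^2-D),\qquad|t_\nu|<K.\tag{13}$$

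Without the walls, the oscillator formed by the short bonds has zero-point energy ${\rm tr}\sqrt G$, with $G$ restricted to those bonds:

| Cluster | Eigenvalues of $G$ | ${\rm tr}\sqrt G$ per short bond |
|---|---|---|
| dimer | $2$ | $>1.414$ |
| triangle | $3,\ \frac32,\ \frac32$ | $>1.393$ |
| tetrahedron | $4,2,2,2,1,1$ | $>1.373$ |
| bent trimer | $2\pm(s_a^2/2-1)$ | $<1.3702$ |

The depth $D=1.372$ separates the last row from the others. Walls only raise energies, so the first three clusters have energy above $10^{-3}\sigma^{-2}$ for small $\sigma$.

For the bent trimer, multiply the oscillator ground state, cut off at the walls, by $\cos(\pi t_3/2K)$ in the long bond. The mixed derivatives involving $t_3$ integrate to zero, and the extra cost vanishes as $K\to\infty$. For large $K$ and small $\sigma$, the lowest energy is therefore $\lambda_0<-2\times10^{-3}\sigma^{-2}$. This is binding without bound subsystems, which barrier potentials are known to favour [14].

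We also need the effect of statistics on this trimer. Its spin is $3/2$, so its spatial function is odd under exchange of the end particles $1$ and $2$. We claim that the lowest odd level $\lambda_1$ is exactly threefold and obeys $\lambda_1\le\lambda_0+1.03$, and that all other odd levels lie at or above $\lambda_0+3/2$.

Write a state as $\phi_0v$, with $\phi_0$ the positive ground state. Its energy above $\lambda_0$ is $\int\phi_0^2|\nabla v|^2/\int\phi_0^2|v|^2$. The three components of $v=\mathbf r_{12}/r_{12}$ are odd and have angular momentum $J=1$. They give $4\langle r_{12}^{-2}\rangle<1.03$.

For a lower bound use coordinates $(q,\mathcal R)$ with $\mathcal R\in SO(3)$, in which the measure $\phi_0^2\,j\,dq\,d\mathcal R$ is a product. Pointwise, $|\nabla v|^2$ dominates a constant times $|\partial_qv|^2$. It also dominates its own component along the rotations, which is the rigid-rotor energy density at shape $q$. Averaging these two bounds gives, for small $\sigma$,

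$$|\nabla v|^2\ge c\,|\partial_qv|^2+\frac12\sum_{\alpha=1}^3\frac{|J_\alpha v|^2}{I_\alpha}.\tag{14}$$

Here $J_\alpha$ are the body-frame angular momenta. The moments of inertia at $q_0$ are $I_1=\frac23(1-s_a^2/4)<0.014$, $I_2=s_a^2/2$ and $I_3=I_1+I_2<2$.

The two terms in Eq. (14) act on separate variables. The first has a gap of order $\sigma^{-2}$ above the $q$-independent functions, because the ground state of Eq. (13) is simple. The rotor $\sum J_\alpha^2/I_\alpha$ has only four states below $3$, namely $J=0$ and one $J=1$ multiplet. Indeed, the other $J=1$ levels exceed $1/I_1$, and levels with $J\ge2$ are at least $6/I_3$.

Hence at most four states lie below $\lambda_0+3/2$. One is the even state $\phi_0$, and the trial functions show that the other three form an odd $J=1$ multiplet. This proves the claim. Including spin, the lowest trimer level has $3\times4=12$ states.

We now fix $\sigma/d$, restore the unit $d$, and choose

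$$W_a=e_a-\lambda_1^{(a)},\tag{15}$$

where $\lambda_1^{(a)}<0$ is the lowest odd level for type $a$ and scales as $d^{-2}$. The twelve lowest states of trimer $a$ then have energy exactly $e_a$. For small $d$, each $W_a$ and each excited trimer level exceeds $c/d^2$, with $c>0$ independent of $d$. The same holds for every other molecule. Its energy is at least the sum of the energies of its groups and of the $W_a$ of its long bonds, and at least one of these terms is present.

We can now assemble the many-body energy. For a lower bound, drop in each sector the requirement that molecules stay away from one another and from the atoms. What remains is a sum of independent systems. Trimers of one type are identical fermions, with centre-of-mass kinetic energy $-\Delta/3$. As $\epsilon=3d\to0$, all other molecular states acquire infinite energy. By Eq. (11), the lower limit of the ground-state energy is at least the right side of Eq. (6).

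For an upper bound, let $\Xi$ be the product of two kinds of factors. One is the atomic trial state of Eq. (7). The others are ground-state Slater determinants of the trimers, whose centres $z_\alpha$ are kept at distance $\epsilon$ from the walls. Multiply $\Xi$ by a symmetric product $\chi$ of cutoffs, each rising from $0$ to $1$ as a distance $|z_\alpha-x_i|$ or $|z_\alpha-z_\beta|$ goes from $2R$ to $3R$. Then $\chi\Xi$ satisfies all constraints. With $H$ the Hamiltonian of the independent systems, its energy is

$${\rm Re}\,\langle\chi^2\Xi,H\Xi\rangle+\|\Xi\,\nabla\chi\|^2 .$$

The joint density of the $z_\alpha$ and the norm $\|H\Xi\|$ are bounded uniformly in $\epsilon$ and $R$. Therefore $\|(1-\chi^2)\Xi\|^2=O(R^3)$ and $\|\Xi\nabla\chi\|^2=O(R)$. Full antisymmetrization adds only terms with disjoint supports and leaves the Rayleigh quotient unchanged. The hard-wall energy thus tends to the right side of Eq. (6) when $\epsilon\to0$ and then $R\to0$.

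It remains to lower the walls to a finite height $B$. In the triplet channel take $\min(V^t,B)$. In the singlet channel take height $B$ in the core and $-2k_B^2$ in the well, where

$$k_B\tan(k_B\epsilon)=\sqrt{B/2}\,\coth\big(\epsilon\sqrt{B/2}\big),\qquad0<k_B<\pi/2\epsilon .\tag{16}$$

The reduced zero-energy solution $u$ is a hyperbolic sine in the core, $\cos k_B(2\epsilon-r)$ in the well, and $1$ outside. It is positive and nondecreasing. Hence the scattering length is infinite, there is no singlet bound state, and the effective range lies in $(0,4\epsilon]$.

As $B\to\infty$ we have $k_B\to\pi/2\epsilon$. Apart from this vanishing change of the well depth, the quadratic forms increase to the hard-wall form. Their resolvents are compact, so the ground-state energies converge for each $N$ and $L$. In the same way, the lowest Neumann eigenvalue of $-2\Delta+\min(V^t,B)$ in the ball $r<R$ converges to the lowest window energy, which is positive. For large $B$ the triplet operator is therefore nonnegative as well.

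Now choose $R_n<1/n$, then $\epsilon_n$, then $B_n$, so that Eq. (6) holds with error below $1/n$ for all $N\le n$ and for the first $n$ positive rationals $L$. The resulting sequence is admissible. Since $E_n$ is monotone in $L$ and the right side of Eq. (6) is continuous in $L$, Eq. (6) holds for all $N$ and $L$.

These potentials also satisfy Eq. (1). In the $s$ wave, write the reduced solution at momentum $k$ as $uw$, with $(u^2w')'=-k^2u^2w$ and $w(0)=1$. Since $u$ is nondecreasing, $|w'|\le k^2r\max|w|$. Thus $k\cot(2k\epsilon+\delta_0)=O(k^2\epsilon)$, and $\delta_0=\pi/2+O(k\epsilon)$.

For $l\ge1$ and $kR\le1$, the regular reduced solution $y$ in either channel satisfies

$$y(R)\,y'(R)=\int_0^R\Big[y'^2+\Big(\frac V2+\frac{l(l+1)}{r^2}-k^2\Big)y^2\Big]dr\ge0 .$$

The sign follows by applying $-2\Delta+V\ge0$ to the radial function $y/r$, continued outside as $y(R)/r$. Matching to Riccati–Bessel functions at $kR$ gives

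$$|\tan\delta_l|=\frac{|k\hat\jmath_l'\,y-\hat\jmath_l\,y'|}{|k\hat n_l'\,y-\hat n_l\,y'|}.$$

For small argument $\hat n_l$ and $\hat n_l'$ have opposite signs, so the terms in the denominator do not cancel. Hence $\tan\delta_l=O((kR)^{2l+1})$. This completes the proof of the second statement.

We now let $N\to\infty$. The energy $\tilde E_{\epsilon,R}$ is subadditive over cubes more than $R$ apart, so its limit $E_*$ is subadditive over disjoint cubes. Divide the unit cube into $\ell^3$ cubes, with $\ell=\lceil(N/N')^{1/3}\rceil$, and fill them with $N'$ particles each until the particles run out. This gives

$$E_*(N,1)\le\ell^2\Big[\lfloor N/N'\rfloor E_*(N',1)+\max_{N''<N'}E_*(N'',1)\Big].$$

Therefore $E_*(N,1)/N^{5/3}$ converges to its infimum, which defines $\xi_*$.

Let $x_a$ be the fraction of particles held in trimers of type $a$. These trimers have Fermi momentum $k_F(x_a/18)^{1/3}$. Weyl's law turns Eq. (6) into

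$$\xi=\min_{x_a\ge0,\ \sum x_a\le1}\Big\{\xi_*\Big(1-\sum_ax_a\Big)^{5/3}+\sum_a\Big[\frac{x_a^{5/3}}{486^{2/3}}+\frac{5e_ax_a}{9k_F^2}\Big]\Big\}.\tag{17}$$

For $m=1$ this is continuous in $e_1$. It equals $\xi_*$ for $e_1\ge3\xi_*k_F^2$ and tends to $-\infty$ as $e_1\to-\infty$. Together with Eq. (5) this proves our main result.

*At any given density, the finite Bertsch parameters of admissible forces are exactly the numbers*

$$-\infty<\xi\le\xi_*,\tag{18}$$

*and each of them is attained by local central potentials.*

If all $e_a=0$, the limit in Eq. (6) is proportional to $L^{-2}$ for every $N$, so it contains no scale. Minimizing Eq. (17) then gives a parameter that is independent of the density,

$$\xi_m=\big(\xi_*^{-3/2}+486\,m\big)^{-2/3},\qquad m=0,1,2,\dots\tag{19}$$

This has the form found in Ref. [10] for unequal masses. The bounds $1/8<\xi_*\le1$ show that the $\xi_m$ are distinct and that $0.0156<\xi_1<0.0162$. Moreover, taking $m$ large and a common $e_a>0$ produces every value in $(0,\xi_*]$. In that case the limiting energy is positive for all $N$ and $L$, so no cluster of any size is bound in the limit.

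Two facts about the contact gas are still to be checked, starting with the bounds on $\xi_*$. Smooth functions vanishing near the planes belong to $\mathcal D$ and are dense among antisymmetric $H^1_0$ functions, so $\xi_*\le1$.

Ref. [11] gives $\xi_*\ge0$, whereas distinctness of the $\xi_m$ needs a strict inequality. A crude bound suffices. As in Refs. [11,15], regard a state $\Theta$ with fixed $N_\uparrow$ and $N_\downarrow$ as a Hilbert–Schmidt operator $Z$ between the spaces of the two spin species. Let $\rho_s$ and $\gamma_s$ be the reduced state and the one-body density matrix of species $s$. For a real orbital $f$,

$$\|a_\uparrow(f)a_\downarrow(f)\Theta\|^2\le\|a(f)\rho_\uparrow^{1/4}\|_4^2\,\|a(f)\rho_\downarrow^{1/4}\|_4^2\le\langle f,\gamma_\uparrow^{1/2}f\rangle\langle f,\gamma_\downarrow^{1/2}f\rangle .\tag{20}$$

The first step is Hölder's inequality for Schatten norms, applied to the polar decomposition of $Z$. For the second, consider the analytic family $a\big((\gamma+\eta)^{1/4-\bar z/2}f\big)\rho^{z/2}$ with $\eta>0$. Its operator norm on ${\rm Re}\,z=0$ and its Hilbert–Schmidt norm on ${\rm Re}\,z=1$ are both at most $\|(\gamma+\eta)^{1/4}f\|$. The three-lines theorem for Schatten classes [16] gives the same bound for its 4-norm at $z=1/2$, and we let $\eta\to0$.

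Let $f$ be a radial mollifier of radius $\kappa$, with translates $f_x$. For a positive function $\omega(p)$ put $C_\omega=(2\pi)^{-3}\int\hat f^4/\omega\,d^3p$. Plancherel's identity, the Cauchy–Schwarz inequality and $\sqrt{\omega\omega'}\le(\omega+\omega')/2$ give $\int\langle f_x,\gamma^{1/2}f_x\rangle^2dx\le C_\omega\,{\rm tr}(\omega\gamma)$. With Eq. (20),

$$\int\|a_\uparrow(f_x)a_\downarrow(f_x)\Theta\|^2dx\le\tfrac12C_\omega\Big\langle\Theta,\sum_i\omega(p_i)\,\Theta\Big\rangle .\tag{21}$$

Apply this to $\Theta=\mathcal M\Psi$, where $\Psi\in\mathcal D$ is normalized and $\mathcal M$ convolves every coordinate with $f$. Write $C_0$ for $C_\omega$ at $\omega=p^2$, which is of order $1/\kappa$, and put $\mathcal A=\sum_{i<j}\|A_{ij}\|^2$. Taylor expansion of Eq. (3), in which the linear term is odd and drops out, gives

$$\mathcal M^2\Psi\big|_{r_{ij}=0}=4\pi C_0A_{ij}+O(\kappa).$$

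Convolution in the spectator coordinates is a contraction, so the left side of Eq. (21) is at least $16\pi^2C_0^2\mathcal A+O(1)$. As a distribution, $-\Delta\Psi$ contains the terms $8\pi A_{ij}\delta(\mathbf r_{ij})$. Hence

$$\langle\Theta,-\Delta\Theta\rangle=Q(\Psi)+32\pi^2C_0\mathcal A+o(1).$$

Choose $\omega=p^2+k^2$ for $p<k$ and $\omega=p^2-k^2/2$ for $p>k$. As $\kappa\to0$,

$$2\pi^2(C_\omega-C_0)\to k\Big[\frac{\ln(1+\sqrt2)}{\sqrt2}-\frac\pi4\Big]<0 .$$

We may therefore replace $C_\omega$ by $C_0$ in Eq. (21). After division by $C_0/2$ the divergent terms cancel, leaving

$$Q(\Psi)\ge\tfrac12k^2(N-3N_<),$$

where $N_<$ is the mean number of particles with $p<k$. The Pauli principle in the cube gives $N_<\le N(k/k_F)^3$. Taking $k=k_F/2$ yields $E_*\ge5Nk_F^2/64$, so $\xi_*\ge25/192>1/8$.

The second fact, used only to identify $\xi_*$, is that Eq. (4) agrees with the Skornyakov–Ter-Martirosyan form studied in Ref. [11]. That form is defined on sums of an $H^1$ function and the potential of $H^{1/2}$ charges on the contact planes. It is continuous in these norms [17], and on $\mathcal D$ it equals $Q$.

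It suffices to show that $\mathcal D$ is dense, allowing a slightly larger cube. Cut off the Green function at a small distance. This changes the potential by an $H^1$ function and confines both terms to the larger cube. Further collisions have codimension three within each plane, so the charges can be approximated by smooth ones that avoid them. The potential of such a charge is $A(Y)\theta(r/b)/r$ plus an $H^1$ function. The $H^1$ part can in turn be approximated by smooth functions vanishing near the planes. The result lies in $\mathcal D$, and scaling removes the enlargement. By spin-rotation invariance the infimum may be taken in the sector with $|N_\uparrow-N_\downarrow|\le1$. So $\xi_*$ is the usual parameter of the unpolarized contact gas.

The contact value is thus the largest answer to Bertsch's question. With the numerical value $\xi_*\approx0.37$, the part of the interval of Ref. [6] above this number is out of reach of admissible forces. All smaller values occur as true ground-state energies, with no lower limit at $-1/3$. Neither locality nor scale invariance singles out $\xi_*$, since a pair potential can hide three-body states that leave no trace in the limiting phase shifts.

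Our potentials are spin dependent and change shape as their range shrinks, both of which Bertsch's formulation allows. We have not treated spin-independent potentials, rescalings of one fixed shape, or the opposite order of limits. It also remains open which scale-invariant values occur besides those of Eq. (19).

---

[1] G. A. Baker, Phys. Rev. C **60**, 054311 (1999).

[2] M. J. H. Ku, A. T. Sommer, L. W. Cheuk and M. W. Zwierlein, Science **335**, 563 (2012).

[3] J. Carlson, S. Gandolfi, K. E. Schmidt and S. Zhang, Phys. Rev. A **84**, 061602(R) (2011).

[4] F. Coester, S. Cohen, B. Day and C. M. Vincent, Phys. Rev. C **1**, 769 (1970).

[5] H. S. Köhler, arXiv:1008.3884.

[6] E. Ruiz Arriola, S. Szpigel and V. S. Timóteo, arXiv:1712.05931.

[7] M. M. Forbes, S. Gandolfi and A. Gezerlis, Phys. Rev. A **86**, 053603 (2012).

[8] D. Blume and K. M. Daily, Phys. Rev. Lett. **105**, 170403 (2010).

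[9] S. Gandolfi and J. Carlson, arXiv:1006.5186.

[10] Y. Nishida, D. T. Son and S. Tan, Phys. Rev. Lett. **100**, 090405 (2008).

[11] Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150.

[12] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[13] T. Kilpeläinen, Ann. Acad. Sci. Fenn. Ser. A I Math. **19**, 95 (1994).

[14] S. Moszkowski *et al.*, Phys. Rev. A **62**, 032504 (2000); A. G. Volosniev, D. V. Fedorov, A. S. Jensen and N. T. Zinner, arXiv:1211.3923.

[15] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 2.

[17] D. Finco and A. Teta, Rep. Math. Phys. **69**, 131 (2012).
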